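\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\EX}{{\mathbf E}}
\newcommand{\PR}{{\mathbf P}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Spacings of lacunary sequences in short ranges]
{Spacings of lacunary sequences modulo one: sharp error terms and short ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
A sequence of positive real numbers $a(x)$, $x\ge1$, is {\em lacunary} if there is
$q>1$ such that $a(x+1)\ge qa(x)$ for all large $x$. The powers of $2$ are the model case.

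Rudnick and Zaharescu \cite{RZ2} proved that for a lacunary sequence of integers and almost
every $\alpha$, the local spacing measures and all correlation functions of the points
$\alpha a(x)\bmod 1$, $x\le N$, tend to those of the Poisson model. In this paper we find
the true order of the error in this theorem. We do so simultaneously for all ranges
$$
M<x\le M+N,\qquad M\ge0,\quad N\ge3,
$$
and this determines how short a range can be before Poisson statistics break down.

Let $\theta_1\le\dots\le\theta_N$ be the fractional parts of $\alpha a(x)$ in such a range,
and put $\theta_{n+N}=\theta_n+1$. For $r\ge1$ and an array $s=(s_{ij})_{0\le i<j\le r}$, set
$$
P_{M,N}(s)=\frac1N\#\{1\le n\le N:\ N(\theta_{n+j}-\theta_{n+i})\le s_{ij}\text{ for all }i<j\}.
$$
Its value $P(s)$ in the Poisson model is the probability that
$e_{i+1}+\dots+e_j\le s_{ij}$ for all $i<j$, where the $e_i$ are independent exponential
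variables of mean one. For $r=1$ this is the nearest-neighbor law $1-e^{-s}$. Larger $r$
give the joint laws of consecutive spacings and the laws of spacings between more distant
neighbors. Integrating the latter gives the law of the number of points in a random
interval of length $\lambda/N$. We measure the error by
$$
\D_{r,S}(M,N)=\sup_{0\le s_{ij}\le S}|P_{M,N}(s)-P(s)|.
$$

For $k\ge2$, the $k$-level correlation sum is
$$
R_k(f,M,N)=\frac1N\sum_x\sum_{m\in\Z^{k-1}}f\big(N(\alpha\Delta(x)+m)\big).
$$
Here $x$ runs over $k$-tuples of distinct integers in $(M,M+N]$, and $\Delta(x)$ has
coordinates $a(x_i)-a(x_{i+1})$. We put
$$
\C_{k,S}(M,N)=\sup_{\Omega}|R_k(1_\Omega,M,N)-\vol\Omega|,
$$
where $\Omega$ runs over closed boxes in $[-S,S]^{k-1}$. A smooth $f$ supported in this cube
is an integral of indicators of boxes, so
$|R_k(f,M,N)-\int f|\le\|\partial_1\cdots\partial_{k-1}f\|_1\,\C_{k,S}(M,N)$.

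\subsection{Results}
Write
$$
\Lambda=\log\Big(2+\frac MN\Big)+\log\log N .
$$

\begin{thm}\label{thm:spacing}
Let $a(x)$ be lacunary. For almost every $\alpha$, and all $r$ and $S$,
$$
\D_{r,S}(M,N)\ll\sqrt{\frac\Lambda N}+\frac{\Lambda\log N}{N}
$$
uniformly in $M\ge0$ and $N\ge3$.
\end{thm}

\begin{thm}\label{thm:corr}
Let $a(x)$ be lacunary. For almost every $\alpha$, and all $k\ge2$ and $S$,
$$
\C_{k,S}(M,N)\ll\sqrt{\frac\Lambda N}+\frac{\Lambda^k}{N}
$$
uniformly in $M\ge0$ and $N\ge3$.
\end{thm}

The implied constants may depend on the sequence and on $\alpha,r,k,S$. None of the four
terms can be reduced. To state this, let $N_i$ be any integers with $i\le N_i\le2^{i-3}$
for large $i$. Say that $Y$ {\em attains} $Y'$ if, for almost every $\alpha$,
$$
\limsup_{i\to\infty}\ \max_{2^i\le M<2^{i+1}}\frac{Y(M,N_i)}{Y'(M,N_i)}>0 .
$$

\begin{thm}\label{thm:lower}
{\rm(i)} For every lacunary sequence and almost every $\alpha$,
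$$
0<\limsup_{N\to\infty}\sqrt{\frac N{\log\log N}}\;\D_{1,1}(0,N)<\infty .
$$
Also, $\D_{1,1}$ attains $\sqrt{\Lambda/N}$ if $N_i\ge i\log^2i$.

{\rm(ii)} Let $a(x)=2^x$. Then $\D_{1,1}$ attains $\min(1,\Lambda N^{-1}\log N)$ if
$N_i\le i\log^2i$, and $\C_{k,1}$ attains $\Lambda^k/N$ if $N_i\le i^{2k-1}$.

{\rm(iii)} Let $a(x)=2^{x^2}$. Then $\C_{k,1}$ attains $\sqrt{\Lambda/N}$.
\end{thm}

The restrictions on $N_i$ in (i) and (ii) only single out the range in which the term
concerned is the larger one. The three theorems give the exact thresholds for short ranges.

\begin{cor}
Let $a(x)$ be lacunary. For almost every $\alpha$, the following holds along every sequence
of ranges with $M\to\infty$. The local spacing measures tend to those of the Poisson model if
$$
\frac{N}{\log M\,\log\log M}\to\infty,
$$
and the $k$-level correlation does so if $N/(\log M)^k\to\infty$. For $a(x)=2^x$, each
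statement fails for almost every $\alpha$ if the quotient is only required to exceed a
fixed constant, however large.
\end{cor}

We do not determine the constants in these estimates.

\subsection{Comparison with earlier work and with random points}
The proof in \cite{RZ2}, which followed the case $k=2$ in \cite{RZ1}, counts solutions of
linear equations to show that $R_k$ has variance $O(N^{-1+\epsilon})$. Rudnick and Technau
\cite{RT} (for $k=2$) and Chaubey and Yesha \cite{CY} extended the theorem to real-valued
sequences. In this approach the spacing measures are recovered from the correlations by a
limiting argument, without an error term. Longer scales are studied by Yesha \cite{Y}, and
the largest spacing by Peres and Yang \cite{PeY}.

For $M=0$, our results are the analogue for local statistics of Philipp's law of the
iterated logarithm for the discrepancy \cite{Ph}. For short ranges they are laws of
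Erd\H os--R\'enyi type \cite{ER}, and $\Lambda$ is the normalization familiar from
increments of Brownian motion \cite{CR}. In short ranges lacunary sequences differ from
independent random points. For those, the bounded differences inequality gives Poisson
spacings as soon as $N/\log M\to\infty$. The extra factor $\log\log M$ arises because a
bias of size $(\log N)^{-1/2}$ in $N$ binary digits already changes the spacings. Hochman
and Paviato \cite{HP} identified this size of bias as critical for Poisson behavior of
product measures.

Approximating lacunary sums by martingales is classical \cite{PS}. Peres and Weiss applied
a concentration inequality to the Poisson law for blocks of digits, see \cite{ABM}. We
describe a statistic by the effect of adding one point, as is usual in geometric
probability \cite{PY}.

\subsection{Plan of the paper}
In section~\ref{sec:mart} we perturb the points slightly, so that they become almost
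independent once their indices differ by a multiple of $\log N$. We then write a local
statistic as a sum of one-variable functions, each determined by earlier points.

Used directly, this loses a factor $\sqrt{\log N}$. Section~\ref{sec:dev}, the main step,
removes the loss. We split these functions according to scale, and bound the energy at
each scale by treating it as another local statistic.

Section~\ref{sec:crowd} bounds the number of points in crowded intervals, which accounts
for the term $\Lambda^k/N$. Theorems~\ref{thm:spacing} and~\ref{thm:corr} are deduced in
section~\ref{sec:ae}, and Theorem~\ref{thm:lower} is proved in section~\ref{sec:lower}.

\section{A martingale lemma}\label{sec:mart}

\subsection{The perturbed points}
We take $\alpha$ uniform in $[0,1]$; the argument is the same on every interval between
consecutive integers. We may assume $q\le2$. Let $L$ be a large integer, and let
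$$
b_1\ge L^{12},\qquad b_{n+1}\ge qb_n\quad(1\le n<L).
$$
Put
$$
j(n)=\lfloor\log_2(Lb_n)\rfloor,\qquad m=\lceil12\log_2L\rceil,\qquad
w=\Big\lceil\frac{2m+2}{\log_2q}\Big\rceil\asymp\log L .
$$
Each integer equals $j(n)$ for $O(1)$ values of $n$.

For $|l|\le m$, take the dyadic interval of length $2^{-j(n)-l}$ containing $\alpha$, and let
$J_{n,l}$ be its dilate by $b_n$. Thus $2^{-l}\le L|J_{n,l}|<2^{1-l}$. Let $y_n$ be the point
in relative position $\xi_n$ in $J_{n,m}$, where the $\xi_n$ are uniform in $[0,1]$ and
independent of each other and of $\alpha$. Then
\begin{equation}\label{close}
|y_n-\alpha b_n|\le L^{-12}.
\end{equation}
We regard $y_n$ also as a point of $\T=\R/\Z$.

Let $\F_j$ be the $\sigma$-field generated by the first $j$ binary digits of $\alpha$ and by
the $\xi_n$ with $j(n)+m<j$. Put $\G_n=\F_{j(n)-m}$ for $n\le L$, and let $\G_n$ be the full
$\sigma$-field for $n>L$. By the choice of $w$, the point $y_n$ and the intervals $J_{n,l}$ are
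$\G_{n+w}$-measurable. Given $\F_{j(n)+l}$, the point $y_n$ is uniform in $J_{n,l}$. In particular,
\begin{equation}\label{flat}
\text{given $\G_n$, the density of $y_n$ on $\T$ is }1+O(L^{-11}).
\end{equation}
Throughout, $u\ge1$ is a parameter.

\begin{lem}\label{lem:mart}
Let $X_n$ be $\G_{n+w}$-measurable with $|X_n|\le B$, and put
$V=\sum_{n\le L}\EX(X_n^2|\G_n)$. Outside an event of probability at most $L^{-3}e^{-u}$,
$$
\max_{n\le L}\Big|\sum_{i\le n}\big(X_i-\EX(X_i|\G_i)\big)\Big|\ll\sqrt{w(u+w)V}+Bw(u+w).
$$
If the $X_n$ are nonnegative, this implies
\begin{equation}\label{positive}
\sum_nX_n\ll\sum_n\EX(X_n|\G_n)+Bw(u+w).
\end{equation}
\end{lem}

\begin{proof}
We use Freedman's inequality \cite{F}. For a martingale starting at $0$ with increments
bounded by $1$, the probability that at some time it is at least $x$, while the sum of the
conditional variances is at most $W$, is at most $\exp(-x^2/2(x+W))$.

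Scale so that $B=1/2$, and put $u'=u+w$. The centered terms in one residue class modulo $w$
are martingale differences. Apply the inequality to each class and both signs, with
$W\le2L$ a power of $2$ and $x=4(\sqrt{u'W}+u')$. Outside an event of probability
$O(w^2e^{-u'})$, the partial sums in each class are $O(\sqrt{u'V'}+u')$, where $V'$ is the
part of $V$ coming from that class. Now sum over the classes by Cauchy--Schwarz.

For \eqref{positive}, note that $V\le B\sum_n\EX(X_n|\G_n)$.
\end{proof}

\subsection{Local statistics}
A {\em statistic} is a bounded measurable function $H$ of $z\in(\T\cup\{*\})^L$, where
$z_n=*$ means that the $n$-th point is absent. Define
$$
\nabla_nH(z;t)=H(z\text{ with }z_n=t)-H(z\text{ with }z_n=*).
$$
We say that $H$ has {\em range} $\rho\ge1$ if $\nabla_nH(z;t)$ depends on $z$ only through the
points within $\rho/L$ of $t$ and their indices.

Let $U=(U_1,\dots,U_L)$ consist of uniform points of $\T$, independent of each other and of
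everything above. Write $\EX_U$ for the average over $U$. Put
$z^{(n)}=(y_1,\dots,y_n,U_{n+1},\dots,U_L)$, with $z^{(n)}=U$ for $n\le0$, and set
$$
H_n=\EX_UH(z^{(n)}),\qquad \Phi_n(t)=\Phi^H_n(t)=\EX_U\nabla_nH(z^{(n-w)};t).
$$
Thus $H_0=\EX H(U)$, $H_L=H(y)$, and the function $\Phi_n$ is $\G_n$-measurable.

\begin{lem}\label{lem:linear}
Suppose that $H$ has range $\rho$ and $|\nabla_nH|\le B$ for all $n$. Outside an event of
probability at most $L^{-3}e^{-u}$, we have for all $n\le L$
$$
H_n-H_0=\sum_{i\le n}\Big(\Phi_i(y_i)-\int_\T\Phi_i\Big)+O\big(Bw(u+w+\rho)\big).
$$
\end{lem}

\begin{proof}
We have $H_i-H_{i-1}=\Gamma_i(y_i)-\int\Gamma_i$, where
$\Gamma_i(t)=\EX_U\nabla_iH(z^{(i-1)};t)$. Let $A_i$ be the $\rho/L$-neighborhood of the points
$y_h$ with $i-w<h<i$. By the definition of range,
$$
|\Gamma_i(t)-\Phi_i(t)|\ll B\,1_{A_i}(t)+Bw\rho/L .
$$
Since $A_i$ has measure $O(w\rho/L)$, it remains to count the $i$ with $y_i\in A_i$.

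For such $i$, some $\alpha(b_i-b_h)$ with $i-w<h<i$ is within $2\rho/L$ of an integer. Given
$\G_i$, each of these numbers is uniform in an interval of length at least $1$. Hence
$\PR(y_i\in A_i|\G_i)\ll w\rho/L$, and \eqref{positive} finishes the proof.
\end{proof}

\section{Estimating the deviation}\label{sec:dev}

Fix $K\ge1$; implied constants may now depend on $q$ and $K$. Let $1\le B\le w^K$ and
$0<v\le1$. Call $H$ {\em $(B,v)$-admissible} if:
\begin{enumerate}
\item[(A1)] $H$ has range $K$ and is invariant under rotations of $\T$;
\item[(A2)] each function $\nabla_nH(z;\cdot)$ is bounded by $B$ and has total variation at most $BL$;
\item[(A3)] $\sum_n\EX\,\nabla_nH(U;0)^2\le KvL$, and for all $n$ and $t$,
$$
\EX\,|\nabla_nH(U;t)-\nabla_nH(U;0)|^2\le KL|t|.
$$
\end{enumerate}

\begin{prop}\label{prop:dev}
Let $H$ be $(B,v)$-admissible. Outside an event of probability $O(e^{-u})$,
\begin{equation}\label{dev1}
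|H(y)-\EX H(U)|\ll\sqrt{uL}+B^2uw .
\end{equation}
If $u\le w^2$, then outside such an event
\begin{equation}\label{dev2}
|H(y)-\EX H(U)|\ll(v^{1/4}+w^{-2})\sqrt{uL}.
\end{equation}
\end{prop}

Put
$$
\tau=w(u+w^{2K+7})/L .
$$
We may assume $\tau\le1$, since otherwise \eqref{dev1} follows from the trivial bound $2BL$.
By (A1), the mean $\mu_n=\EX\nabla_nH(U;t)$ does not depend on $t$. Put $\phi_n=\Phi_n-\mu_n$.
We first bound the energy of $\phi_n$ at a given scale.

\begin{lem}\label{lem:energy}
Let $1\le\rho\le w^{2K+7}$, and let $\kappa$ be a signed measure on $[-\rho/L,\rho/L]$ of total
variation at most $2$. Put $\sigma=1/\rho$ if $\kappa$ is the uniform probability measure on
$[0,\rho/L]$, and $\sigma=1$ otherwise. For each $n$, outside an event of probability at most
$2L^{-3}e^{-u}$,
$$
\|\kappa*\phi_n\|_2^2\ll\EX\|\kappa*(\nabla_nH(U;\cdot)-\mu_n)\|_2^2+B^2(\tau+\sigma\sqrt\tau).
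$$
\end{lem}

\begin{proof}
Put $\psi_z=\kappa*(\nabla_nH(z;\cdot)-\mu_n)$, and consider the statistic
$Q(z)=L\|\psi_z\|_2^2$.

Suppose $z_i=*$. Inserting the $i$-th point at $t$ changes $\nabla_nH(z;\cdot)$ by a function
$\chi$, which is bounded by $2B$ and supported within $K/L$ of $t$. Hence
$$
\nabla_iQ(z;t)=2L\langle\psi_z,\kappa*\chi\rangle+L\|\kappa*\chi\|_2^2 .
$$
It follows that $Q$ has range $2\rho+2K$ and that $|\nabla_iQ|\ll B^2$. The second term is
$O(B^2\sigma)$. As a function of $t$, the first is at most $O(B)$ times the convolution of
$|\psi_z|$ with a fixed kernel of mass $O(1)$. Thus
$$
\|\nabla_iQ(z;\cdot)\|_2^2\ll B^2Q(z)/L+B^4\sigma^2 .
$$

Let $Q^*=\max_{0\le i\le L}Q_i$. Deleting a point changes $Q$ by $O(B^2)$, so Jensen's
inequality gives
$$
\sum_i\|\Phi_i^Q\|_2^2\ll B^2Q^*+B^4+B^4\sigma^2L .
$$
Apply Lemma~\ref{lem:linear} to $Q$, and then Lemma~\ref{lem:mart} to $X_i=\Phi_i^Q(y_i)$.
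Using \eqref{flat}, we obtain
$$
Q^*\le Q_0+O\big(B\sqrt{\tau LQ^*}+B^2L(\tau+\sigma\sqrt\tau)\big).
$$
Therefore $Q^*\ll Q_0+B^2L(\tau+\sigma\sqrt\tau)$. Finally, $L\|\kappa*\phi_n\|_2^2\le Q^*$ by
Jensen's inequality.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:dev}:}
Let $l_0$ be the least integer with $2^{l_0/2}\ge B^2w^6$, so that $l_0\ll\log w$. For
$|l|\le l_0$ put
$$
X_{n,l}=\EX(\Phi_n(y_n)|\F_{j(n)+l}),
$$
which is the average of $\Phi_n$ over $J_{n,l}$. Define
$$
V_l=\begin{cases}
\sum_n\EX\big((X_{n,l}-\mu_n)^2\,\big|\,\G_n\big),&l<0,\\[2pt]
\sum_n\EX\big((\Phi_n(y_n)-X_{n,l})^2\,\big|\,\G_n\big),&l\ge0,
\end{cases}
$$
and $W_l=L(v^{1/2}2^{-|l|/4}+B^2\sqrt\tau)$. The preceding lemmas will be applied $O(Ll_0)$
times, so their exceptional events have total probability $O(e^{-u})$.

\medskip\noindent{\bf Step 1:} {\em We have $\sum_n\|\phi_n\|_2^2\ll W_0$, and}
\begin{equation}\label{moments}
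V_l\ll W_l\quad(|l|\le l_0),\qquad V_{\pm l_0}\ll L(w^{-6}+B^2\tau).
\end{equation}

The first claim follows from Lemma~\ref{lem:energy} with $\kappa=\delta_0$, and (A3). For the
others, let $\kappa_l$ be the uniform probability measure on $[0,h]$, where $h=2^{-l/2}/L$.
Write $J=J_{n,l}$.

Let $l<0$, so that $h\le|J|$. The integrals of $\phi_n$ and $\kappa_l*\phi_n$ over $J$ differ by
at most the integral of $|\phi_n|$ over two intervals of length $h$, both inside
$J\cup(J-|J|)$. By Cauchy--Schwarz and \eqref{flat},
$$
V_l\ll\sum_n\big(\|\kappa_l*\phi_n\|_2^2+2^{-|l|/2}\|\phi_n\|_2^2\big).
$$
Consider the restrictions of $U$ to two disjoint arcs of length $2K/L$. Their joint law is
within $O(1/L)$ of the product law in total variation, since each index contributes
$O(L^{-2})$. So $\nabla_nH(U;t)$ and $\nabla_nH(U;t')$ have covariance $O(B^2/L)$ when $t,t'$ are
more than $2K/L$ apart. Consequently
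$$
\EX\|\kappa_l*(\nabla_nH(U;\cdot)-\mu_n)\|_2^2\ll2^{-|l|/2}\,\EX\nabla_nH(U;0)^2+B^2/L .
$$
Lemma~\ref{lem:energy} with $\sigma=2^{-|l|/2}$ now gives
$$
V_l\ll L\big(2^{-|l|/2}(v^{1/2}+B^2\sqrt\tau)+B^2\tau\big).
$$
This proves both parts of \eqref{moments} for negative $l$.

Let $l\ge0$. The derivative of $\kappa_l*\phi_n$ is $(\phi_n(t)-\phi_n(t-h))/h$. By Poincar\'e's
inequality on $J$ and \eqref{flat},
$$
V_l\ll\sum_n\big(\|(\delta_0-\kappa_l)*\phi_n\|_2^2+2^{-l}\|\phi_n\|_2^2\big).
$$
By (A3),
$$
\sum_n\EX\|(\delta_0-\kappa_l)*\nabla_nH(U;\cdot)\|_2^2\ll L\min(v,2^{-l/2})\le Lv^{1/2}2^{-l/4}.
$$
So Lemma~\ref{lem:energy} gives $V_l\ll W_l$. Also, (A2) gives
$\|(\delta_0-\kappa_l)*\phi_n\|_2^2\ll B^22^{-l/2}$, whence $V_{l_0}\ll Lw^{-6}$.

\medskip\noindent{\bf Step 2:} {\em The extreme scales.}
Put $d_{n,l}=X_{n,l}-X_{n,l-1}$ and
$$
Y_n=(X_{n,-l_0}-\mu_n)+(\Phi_n(y_n)-X_{n,l_0}).
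$$
By \eqref{flat},
$$
\Phi_n(y_n)-\int\Phi_n=Y_n-\EX(Y_n|\G_n)+\sum_{-l_0<l\le l_0}d_{n,l}+O(BL^{-11}).
$$
Lemma~\ref{lem:mart} and \eqref{moments} give
$$
\sum_n\big(Y_n-\EX(Y_n|\G_n)\big)\ll w^{-2}\sqrt{uL}+B\tau L .
$$

\medskip\noindent{\bf Step 3:} {\em The remaining scales.}
Fix $l$. By Step~1 and orthogonality of martingale differences,
$\sum_n\EX(d_{n,l}^2|\G_n)\ll W_l$. Hence $\sum_nd_{n,l}^2\ll W_l$ by \eqref{positive}.

Let $\varepsilon_j=\pm1$ according to the $j$-th digit of $\alpha$. Since $J_{n,l}$ is one half of
$J_{n,l-1}$, we have
\begin{equation}\label{signs}
d_{n,l}=c_{n,j}\varepsilon_j,\qquad j=j(n)+l,
\end{equation}
where $c_{n,j}$ is $\F_{j-1}$-measurable. Each $j$ arises from $O(1)$ values of $n$. So
$\sum_nd_{n,l}=\sum_jc_j\varepsilon_j$, with predictable coefficients satisfying
$\sum c_j^2\ll\sum_nd_{n,l}^2$.

For real $\lambda$, the mean of $\exp(\lambda\sum c_j\varepsilon_j-\frac12\lambda^2\sum c_j^2)$ is at
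most $1$. Therefore
$$
\PR\Big(\big|\textstyle\sum c_j\varepsilon_j\big|\ge x,\ \sum c_j^2\le W\Big)\le2e^{-x^2/2W}.
$$
Thus $\sum_nd_{n,l}\ll\sqrt{(u+|l|)W_l}$, outside a further event of probability $2e^{-u-|l|}$.

\medskip\noindent{\bf Step 4:} {\em Conclusion.}
Let $0\le l_1\le l_0$. Sum the last bound over $l\le-l_1$ and $l>l_1$, and use Step~2 and
Lemma~\ref{lem:linear}. This gives
\begin{multline}\label{expansion}
H(y)-\EX H(U)-\sum_n(X_{n,l_1}-X_{n,-l_1})\\
\ll\big(v^{1/4}2^{-l_1/10}+w^{-2}+B\tau^{1/4}\log^2w\big)\sqrt{uL}+B\tau L .
\end{multline}
Take $l_1=0$. If $u\le w^2$, then $\tau=L^{-1+o(1)}$ and \eqref{dev2} follows. In general,
$$
B\tau^{1/4}\log^2w\ll1+B^2\sqrt{w\tau},\qquad\sqrt{w\tau}\,\sqrt{uL}\le\tau L,
$$
and $B^2\tau L\ll B^2uw+\sqrt L$. This proves \eqref{dev1}. \qed

\section{Crowded intervals}\label{sec:crowd}

Divide $\T$ into $L$ equal cells. Let $\nu_1\ge\nu_2\ge\dots\ge\nu_L$ be the numbers of points
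$y_n$ in the cells, in decreasing order.

\begin{prop}\label{prop:crowd}
Outside an event of probability $O(e^{-u})$, we have for all $h\le L$
$$
\nu_h\ll(u/h+w)\log 2h .
$$
In particular $\nu_1\ll u+w$, and for fixed $k\ge2$, $c>0$ and large $L$,
\begin{equation}\label{heavy}
\sum_{\nu_h\ge cw^3}\nu_h^k\ll u^k .
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega$ be a union of $h$ cells, and let $A_n$ be the event that $J_{n,0}$ meets $\Omega$
modulo $1$. This event is $\F_{j(n)}$-measurable, and it occurs if $y_n\in\Omega$. It forces
$\alpha b_n$ into a fixed subset of $\T$ of measure at most $5h/L$.

For $n'<n$, given $\F_{j(n')}$, the number $\alpha b_n$ is uniform in an interval of length at
least $q^{n-n'}/L$. Hence for $n_1<\dots<n_r$,
$$
\PR(A_{n_1}\cap\dots\cap A_{n_r})\le\frac{10h}L\prod_{i=2}^r\Big(\frac{10h}L+5hq^{-(n_i-n_{i-1})}\Big).
$$

Choose a positive integer $p\ll\log2h$ with $\sum_{i\ge1}5hq^{-pi}\le1/2$. Let $X$ count the
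events $A_n$ that occur in one residue class modulo $p$. Then $\EX2^X$ is the sum of the
above probabilities over all subsets of the class.

On expanding the product, a subset breaks into chains. Each chain begins with a factor
$10h/L$ and continues with factors of the second kind. The total weight of all possible
chains is at most $L\cdot(10h/L)\cdot2=20h$. Thus
$$
\EX2^X\le\sum_{i\ge0}(20h)^i/i!=e^{20h}.
$$

Apply Markov's inequality, and sum over the classes, over the at most $L^h$ sets $\Omega$, and
over $h$. Outside an event of probability $O(e^{-u})$, every union of $h$ cells contains
$O((u+hw)\log2h)$ points. This gives the first claim.

If $\nu_h\ge cw^3$, it follows that $\nu_h\ll uh^{-1}\log2h$. Summing over $h$ gives \eqref{heavy}.
\end{proof}

\section{Almost everywhere bounds}\label{sec:ae}

Fix $r$, $k$ and $S\ge1$. Both upper bounds come from the following estimate.

\begin{prop}\label{prop:max}
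Let $L$ be a large power of $2$, let $M_0\ge0$ be an integer, and let $u\ge1$. Outside a set
of $\alpha\in[0,1]$ of measure $O(e^{-u})$,
$$
N\D_{r,S}(M,N)\ll\sqrt{uL}+u\log L,\qquad N\C_{k,S}(M,N)\ll\sqrt{uL}+u^k
$$
for all ranges $(M,M+N]\subset(M_0,M_0+L]$ with $N\ge L/4$. The constants do not depend on
$L$, $M_0$ or $u$.
\end{prop}

\subsection{Proof of Theorems~\ref{thm:spacing} and~\ref{thm:corr}}
Apply the proposition with $L=2^i$, $M_0=hL/2$ and $u=2\log(i(h+2))$, for all large $i$ and
all $h\ge0$. The exceptional measures are summable. So almost every $\alpha$ is exceptional
for only finitely many pairs $(i,h)$.

Given a range with $N$ large, choose $i$ with $L/4\le N\le L/2$, and take
$h=\lfloor2M/L\rfloor$. Then $u\ll\Lambda$, and the stated bounds follow with finitely many
exceptions. These exceptions, and the ranges with $N$ bounded, are absorbed in the
constants. Finally, intersect the sets of full measure over all integers $r,k,S$. \qed

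\subsection{The two statistics}
Let $I\subset\{1,\dots,L\}$ be an interval. Both statistics use only the points $z_n\ne*$ with
$n\in I$, and depend on finitely many {\em thresholds} in $[-5S,5S]$.

The {\em spacing count} is the number of strings of $r+1$ cyclically consecutive points in
which, for all $i<j$, the distance from the $i$-th to the $j$-th is at most $t_{ij}/L$.

The {\em correlation count} is the number of $k$-tuples of distinct indices with
$z_{n_i}-z_{n_{i+1}}\in[t_i/L,t_i'/L]\bmod1$ for all $i<k$. Such a tuple lies within $5kS/L$ of
$z_{n_1}$. The {\em truncated} count keeps a tuple only if this neighborhood of $z_{n_1}$
contains at most $w^3$ points.

\begin{lem}\label{lem:adm}
For a suitable $K=K(r,k,S)$ and every large integer $L$, the spacing count is
$(B,1)$-admissible with $B\ll1$, and the truncated correlation count is $(B,1)$-admissible
with $B\ll w^{3k}$.

If $I$ is changed in at most $2vL$ elements, and each threshold by at most $10Sv$, then the
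difference of the two statistics is $(2B,v)$-admissible.
\end{lem}

\begin{proof}
Condition (A1) is clear. Inserting a point at $t$ destroys at most $r$ strings and creates
at most $r+1$.

In the truncated count, an affected tuple begins either at the new point, or at a point
within $5kS/L$ of $t$ whose neighborhood held at most $w^3$ points. There are at most $w^3$
such points on each side of $t$, and each begins $O(w^{3(k-1)})$ tuples. This bounds $\nabla_nH$.

In both cases $\nabla_nH(z;t)$ is a step function of $t$. It can change only when some $t-z_i$
takes one of $O(1)$ values. This proves (A2).

We also have $|\nabla_nH(U;t)|\ll(1+\nu)^k$, where $\nu$ is the number of $U_i$ within $K/L$ of
$t$. All moments of $\nu$ are bounded, even if the positions of one or two points are
prescribed. Now $\nabla_nH(U;t)=\nabla_nH(U;0)$ unless some $U_i$ lies in a fixed set of measure
$O(|t|)$. Summing over $i$ proves (A3) with $v=1$.

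For the difference, only the first part of (A3) needs proof. The $O(vL)$ indices $n$ lying
in just one of the two intervals contribute $O(1)$ each. For any other $n$, the two values
of $\nabla_nH(U;0)$ agree unless one of the following happens:
\begin{itemize}
\item a point with one of those $O(vL)$ indices lies within $K/L$ of $0$;
\item two points within $K/L$ of $0$, possibly including the new point, have a difference
lying between an old and a new threshold, both divided by $L$.
\end{itemize}
Summing over the indices involved gives a second moment $O(v)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:max}}
Put $b_n=a(M_1+n)$, where $M_1=\max(M_0,\lceil C\log L\rceil)$. For large $C$ the assumptions of
section~\ref{sec:mart} hold.

\medskip\noindent{\bf Step 1:} {\em Uniformity on a grid.}
Consider either family in Lemma~\ref{lem:adm}. Encode the endpoints of $I$ and the thresholds
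affinely by $\lambda\in[0,1]^d$. We claim that, outside an event of probability $O(e^{-u})$,
\eqref{dev1} holds for all $\lambda$ in the grid of mesh $1/L$.

If $u\ge w$, apply \eqref{dev1} at each grid point with $u+d\log(L+1)$ in place of $u$.

If $u<w$, round $\lambda$ down to the grids of mesh $2^{-i}$, $0\le i\le\log_2L$, and telescope.
At level $i$ there are $O(2^{di})$ terms, each admissible with $v\ll2^{-i}$. Apply
\eqref{dev2} to them with $u+di$ in place of $u$. The exceptional probabilities sum to
$O(e^{-u})$, and the bounds sum to
$$
\ll\sum_{i\le\log_2L}(2^{-i/4}+w^{-2})\sqrt{(u+i)L}\ll\sqrt{uL}.
$$

\medskip\noindent{\bf Step 2:} {\em Removing the truncation.}
Charge each discarded tuple to the fullest cell that meets the $5kS/L$-neighborhood of its
first point. If this cell holds $\nu$ points, then $\nu\gg w^3$, and it is charged with
$O(\nu^k)$ tuples. By \eqref{heavy}, only $O(u^k)$ tuples are discarded. For $U$, the expected
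number discarded is $O(1)$, by the binomial tail bound.

Since $uw^{6k+1}\ll\sqrt{uL}+u^2$, the full correlation count of $y$ is within
$O(\sqrt{uL}+u^k)$ of its mean for $U$, at every grid point.

\medskip\noindent{\bf Step 3:} {\em Returning to the original points.}
Remove from the range the $O(w)$ indices $x\le M_1$, leaving $N'=N-O(w)$ of them. This changes
a spacing count by $O(w)$. It changes a correlation count by $O(w(\nu_1+w)^{k-1})$, which is
$O(u^k+\sqrt L)$.

Moving every point by at most $L^{-12}$ moves the cyclically ordered points by at most the
same amount. The spacing count and the full correlation count are monotone in each
threshold. So by \eqref{close}, each count for the points $\alpha b_n$ lies between two counts
for the points $y_n$, whose thresholds are on the grid and within $O(1/L)$ of the required ones.

It remains to compute the means for $N'$ independent points. Any $r$ consecutive spacings
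have joint density
$$
(N'-1)\cdots(N'-r)(1-t_1-\dots-t_r)^{N'-r-1}.
$$
So the spacing counts in question have mean $NP(s)+O(w)$. The correlation counts for a box
$\Omega$ have mean
$$
N'(N'-1)\cdots(N'-k+1)N^{1-k}\big(\vol\Omega+O(1/L)\big)=N\vol\Omega+O(w).
$$
This proves the stated bounds outside an event of probability $O(e^{-u})$. They involve only
$\alpha$, so the proposition follows. \qed

\section{Lower bounds}\label{sec:lower}

In this section $c$ denotes positive constants, which may change from line to line.

\subsection{An arbitrary lacunary sequence}
Return to the setting of section~\ref{sec:mart}. Let $H$ be the number of nearest-neighbor
spacings of length at most $\eta/L$.

\begin{lem}\label{lem:lower}
There are $\eta\in(0,1/2)$, $c>0$ and $u_0$, depending only on $q$, such that for large $L$ and
$u_0\le u\le\eta^2L/w^2$,
$$
\PR\big(H(y)-\EX H(U)\ge c\sqrt{uL}\ \big|\ \G_1\big)\ge e^{-u}.
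$$
\end{lem}

\begin{proof}
The proofs in sections~\ref{sec:mart} and~\ref{sec:dev} are unchanged if we condition on $\G_1$,
and we do so. Implied constants below do not depend on $\eta$, and $L$ is large in terms of
$\eta$. The estimates hold outside an event of probability $O(e^{-u})$.

Let $l_1\ll\log(1/\eta)$ be the least integer with $2^{-l_1/10}\le\eta$. Write
$$
X_n^\pm=X_{n,\pm l_1},\qquad Z_n=X_n^+-X_n^-,\qquad Z=\sum_nZ_n .
$$
Since $\tau\ll1/w$, the estimates \eqref{moments} and \eqref{expansion} give
\begin{equation}\label{approx}
V_{\pm l_1}\ll\eta^2L,\qquad H(y)-\EX H(U)=Z+O(\eta\sqrt{uL}).
\end{equation}

The function $\nabla_nH(z;t)$ takes the values $0,1,2$. It is positive exactly when $t$ is
within $\eta/L$ of another point. Hence $\Phi_n\ge0$, $\mu_n\ll\eta$ and $\|\Phi_n\|_2^2\ll\eta$. By
\eqref{dev1}, the points $y_n$ with $n\le L/2$ have $\gg L$ spacings longer than $1/L$.
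Therefore $\|\Phi_n\|_2^2\gg\eta$ for $n>L/2+w$. For small $\eta$, \eqref{approx} and
Lemma~\ref{lem:mart} now give
\begin{equation}\label{sizes}
\sum_n(X_n^+)^2\asymp\eta L,\qquad\sum_n(X_n^-)^2\ll\eta^2L .
\end{equation}

By \eqref{signs}, $Z_n=\sum_jc_{n,j}\varepsilon_j$, where we set $c_{n,j}=0$ unless
$-l_1<j-j(n)\le l_1$. So $Z=\sum c_j\varepsilon_j$ with $c_j=\sum_nc_{n,j}$. We always have
$|c_j|\ll l_1$ and $\sum c_j^2\ll l_1^2L$.

Write $n'\sim n$ if $|j(n)-j(n')|<2l_1$; each $n$ has $O(l_1)$ such neighbors. For $n'\sim n$ with
$n'\le n$, the variables $\sum_jc_{n,j}c_{n',j}$ and $Z_nZ_{n'}$ have the same conditional
expectation given $\G_n$. Apply Lemma~\ref{lem:mart} to their differences, grouped by the
larger index. Then use $X_n^\pm\ge0$, Cauchy--Schwarz and \eqref{sizes}. For small $\eta$ we get
$$
\sum_jc_j^2=\sum_{n\sim n'}Z_nZ_{n'}+o(L)\ge\sum_n(X_n^+)^2-O(l_1\eta^{3/2}L)\ge c_1\eta L,
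$$
with $c_1>0$ depending only on $q$.

Where this inequality fails, append independent steps $\pm1$ to the martingale $Z$ until it
holds. This alters $Z$ only on the exceptional event. Let $p=\lfloor\gamma u\rfloor$, with $\gamma$ a
small absolute constant, and put $\sigma^2=c_1\eta L/2p$. Then $\sigma^2\gg w^2$, so $\sigma^2$ exceeds
every $c_j^2$. By stopping times, cut the martingale into $p$ pieces, each with
$\sigma^2\le\sum c_j^2\le2\sigma^2$, and a remainder.

Given the past, each piece has mean $0$, variance at least $\sigma^2$ and fourth moment
$O(\sigma^4)$. So it exceeds $c_2\sigma$ with conditional probability at least $c_2$, for an
absolute $c_2>0$. The remainder is $O(l_1\sqrt L)$ with conditional probability at least $1/2$.
If $\gamma$ is small and $u_0$ is large in terms of $\eta$, it follows that $Z\gg\sqrt{\eta uL}$ with
probability at least $c_2^p/2\ge e^{-u/2}/2$.

For small $\eta$ this lower bound dominates the error in \eqref{approx}. Finally,
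$e^{-u/2}/2-O(e^{-u})\ge e^{-u}$ for large $u_0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lower}(i):}
Use the ranges with $L=N_i$ and $M=2^i+2hN_i$, where $0\le h<2^{i-2}/N_i$. Give each range its
own variables $\xi_n$. Take
\begin{equation}\label{choice}
u=\gamma'\log(i2^i/N_i)
\end{equation}
with $\gamma'>0$ small. Then $u\gg\Lambda$, and Lemma~\ref{lem:lower} applies because
$N_i\ge i\log^2i$. The sum of $e^{-u}$ over all these ranges is $\gg\sum1/i=\infty$.

The ranges are far enough apart that, for large $i$, the digits used by earlier ranges are
measurable with respect to the field $\G_1$ of the current one. By the conditional
Borel--Cantelli lemma, the event of Lemma~\ref{lem:lower} almost surely occurs infinitely
often. Since $\EX H(U)=L(1-e^{-\eta})+O(1)$, this event and \eqref{close} give
$\D_{1,1}\gg\sqrt{u/L}$.

For $M=0$, apply the same argument to the ranges $(2(i-1)!,\,i!]$ with $u=\log i$. Infinitely
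often the spacing count exceeds its mean for $U$ by $\gg\sqrt{i!\log i}$.

Now restore the indices $x\le2(i-1)!$. The first $O(\log i!)$ of them change the count by
$O(\log i!)$. By Lemma~\ref{lem:adm}, the change caused by the others is admissible with
$v\ll1/i$. Apply \eqref{dev2} with $u=2\log i$, passing between the original and perturbed
points as in Step~3 of section~\ref{sec:ae}. Almost surely, this change is within
$o(\sqrt{i!\log i})$ of its mean for $U$. Since $\log\log i!\asymp\log i$, the limit superior is
positive. It is finite by Theorem~\ref{thm:spacing}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}
Write $N=N_i$. Here $N\le i^{O(1)}$, so $\Lambda\asymp i$. Truncate the fractional part of
$2^{M+n}\alpha$ after $m'=\lceil3\log_2N\rceil$ binary digits, and call the result $z_n$. The
points $z_1,\dots,z_N$ depend on at most $N+m'$ consecutive digits of $\alpha$. So there are
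$\gg2^i/N$ independent ranges with $2^i\le M<2^{i+1}$. By Borel--Cantelli, it suffices to
produce the required deviation for the $z_n$ with probability at least $2^{-i/2}$.

\medskip\noindent{\em Spacings.}
Let $A$ be the measure of the set of $t$ for which $[t,t+1/N]$ contains no $z_n$. For the
untruncated points this measure equals $\int_0^1P_{M,N}(s)\,ds$, because the normalized
spacings have mean $1$. Hence
$$
\D_{1,1}\ge A-e^{-1}-O(N^{-2}).
$$
Put $\delta=\min(1,iN^{-1}\log N)$, so that $\delta\ge1/\log N$. Put $\beta=c_0\sqrt{\delta/\log N}$
with $c_0$ small. Let $\PR_\beta$ make the digits independent, each equal to $1$ with
probability $\frac12+\beta$.

Set $p(t)=\PR_\beta(z_n\in[t,t+1/N])$. Since $\beta\to0$, we have $p(t)\le N^{-3/4}$ for large $N$.
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. If each of $N$ events has probability
at most $x(1-x)^d$, and is independent of the family of all but $d$ of the others, then none
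occurs with probability at least $(1-x)^N$. Taking $d=2m'$ and $x=p(t)+8m'p(t)^2$ gives
$$
\EX_\beta A\ge\int_\T e^{-W(t)}dt-O(N^{-1/4}),\qquad W=Np,\quad\int_\T W=1 .
$$

Let $h$ be the largest odd integer not exceeding $\frac12\log_2N$. Let $\Omega$ be the set of
$t$ whose first $h$ digits are mostly zeros; it has measure $1/2$. We have
$$
\frac{d}{d\beta}\PR_\beta(z_n\in\Omega)=-h\binom{h-1}{(h-1)/2}\Big(\frac14-\beta^2\Big)^{(h-1)/2},
$$
which is at most $-c\sqrt h$ for $\beta\le h^{-1/2}$. Also
$\int_\Omega W=\PR_\beta(z_n\in\Omega)+O(2^hN^{-3/4})$. Therefore
$$
\int(1-W)_+\ge\int_\Omega(1-W)\gg\sqrt\delta .
$$
Since $e^x\ge1+x+x_+^2/2$, we conclude that $\EX_\beta A\ge e^{-1}+2c\delta$.

As $A\le1$, the event $A\ge e^{-1}+c\delta$ has $\PR_\beta$-probability at least $c\delta$. By
Cauchy--Schwarz, its probability for unbiased digits is at least
$$
(c\delta)^2(1+4\beta^2)^{-N-m'}\ge(c\delta)^2e^{-8c_0^2i}\ge2^{-i/2}.
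$$

\medskip\noindent{\em Correlations.}
Count tuples for the box $[-\frac12,\frac12]^{k-1}$, which has volume $1$. Put
$T=\lfloor i/4\rfloor$. Apply Proposition~\ref{prop:max} with $u$ a large constant. With
probability at least $1/2$, the first $N-T-m'$ points $z_n$ contribute at least
$N-O(T+\sqrt N)$ tuples.

Independently, with probability at least $2^{-T-m'}$, the last $T$ points all equal $0$.
They then contribute $\gg i^k$ further tuples. Since $\sqrt N\le i^{k-1/2}$, we obtain
$\C_{k,1}\gg i^k/N$ with probability at least $2^{-i/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}
Take the digits of $\alpha$ in places $x^2+1,\dots,(x+1)^2$, and follow them by fresh random
digits. This gives independent uniform points $U_x$ within $4^{-x}$ of $2^{x^2}\alpha\bmod1$. So
it suffices to treat these points, again with the box $[-\frac12,\frac12]^{k-1}$.

Consider a range of length $N=N_i$, and take $\lfloor N/3k\rfloor$ disjoint arcs of length $3k/N$.
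Call an arc special if it contains exactly $k$ points, all in its middle third. The expected
number of special arcs is $\gg N$. So with probability $\gg1$ there are $\gg N$ of them.

Condition on the special arcs, on the indices of their points, and on the positions of all
other points. The correlation count is then a constant plus a sum of independent bounded
variables, one for each special arc. These have a common nondegenerate law that depends
only on $k$.

Take $u$ as in \eqref{choice}, so that $u\le\gamma'N$. Split the variables into $\lceil u\rceil$
nearly equal groups, which are large if $\gamma'$ is small. By the central limit theorem, each
group exceeds its mean by $c\sqrt{N/u}$ with probability at least $1/e$. The same holds for
falling below the mean. Whatever the conditional mean of the count, it therefore differs
from $N$ by $\gg\sqrt{uN}$ with probability $\gg e^{-u}$.

The second Borel--Cantelli lemma, applied to the disjoint ranges used in part (i), completes
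the proof. \qed

\end{document}
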